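# Lower bounds on multiscalar CFTs in the ε expansion, uniform in the number of fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-loop fixed points of $N$ real scalars in $4-\varepsilon$ dimensions, with no assumption about their symmetry. Hogervorst and Toldo confined the invariants $a_0=\lambda_{iijj}$ and $S=\lambda_{ijkl}^2$ to a region whose lower edge, at fixed $a_0$, falls to $S=1/9$ as $N$ grows. We prove lower bounds that do not depend on $N$. If $S<3$, both $a_0$ and the number $n$ of interacting fields are bounded by explicit functions of $S$. Hence only finitely many values of $S$ occur below any $c<3$, over all $N$, and the threshold 3 is optimal. The only interacting fixed points with $S\le 1/4$ are Ising, two copies of Ising, and $O(2)$. For large $n$, every fixed point with $S\le3$ is the $O(n)$ model or a biconical model, and $O(n)$ is the unique minimizer of $S$. This determines the optimal lower bound on $S$ at large $a_0$.

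## 1 Introduction

The fixed points of $N$ scalars with a quartic coupling $\lambda_{ijkl}$ in $4-\varepsilon$ dimensions solve, at leading order, a system of quadratic equations. Solving that system in general is out of reach. A more modest aim, going back to Brézin, Le Guillou and Zinn-Justin [5] and to Michel [6], is to find inequalities that every real solution obeys.

Rychkov and Stergiou [2] proved that $S=\lambda_{ijkl}^2\le N/8$. Hogervorst and Toldo [1] refined this to an allowed region in the plane of $a_0=\lambda_{iijj}$ and $S$, and showed that $S\ge1/9$ at interacting fixed points. Osborn and Stergiou [4] found many solutions numerically. They also proved $N/3\le a_0\le 2(N-1)/3$ for $N\le16$, provided that $\lambda_{ijkk}\propto\delta_{ij}$ and $\lambda$ is not $O(N)$ invariant. Later work treated saturation of the upper bound [8], added fermions [9], and constructed asymmetric fixed points [10].

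Much less is known about lower bounds. A heuristic argument in [4] suggests $S>N/9$ for fully interacting theories, but, as noted there, the $O(N)$ model violates this at large $N$. To our knowledge the region of [1] is still the best general lower bound. It leaves room for a fixed point with arbitrarily many interacting fields, arbitrarily large $a_0$, and $S$ barely above the Ising value.

We rule this out, and we find the optimal lower bound at both ends of the range of $a_0$. Our method is to compare $S$ with the largest anomalous dimension of a scalar bilinear, and then to count the cubic operators that appear in the equations of motion.

Section 2 fixes notation and recalls the known bounds. Section 3 contains the three main theorems. Section 4 gives consequences for anomalous dimensions, and Section 5 lists what remains open. The longer proofs are in the appendices.

## 2 Review of the epsilon expansion

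### 2.1 Fixed points and invariants

In the normalization of [1], a one-loop fixed point is a real symmetric tensor obeying
$$\lambda_{ijkl}=\lambda_{ijab}\lambda_{klab}+\lambda_{ikab}\lambda_{jlab}+\lambda_{ilab}\lambda_{jkab}=3(\lambda\vee\lambda)_{ijkl},\tag{2.1}$$
where $\vee$ is the commutative product obtained by polarizing this expression. We call the fixed point *interacting* if $\lambda\ne0$. Throughout, $|\cdot|$ is the Euclidean norm of a tensor, so $S=|\lambda|^2$.

The $O(n)$ model has $a_0=a_*(n)$ and $S=S_*(n)$, where
$$a_*(z)=\frac{z(z+2)}{z+8},\qquad S_*(z)=\frac{3z(z+2)}{(z+8)^2}.\tag{2.2}$$
Both functions increase for $z>0$, and $S_*(z)\to3$ as $z\to\infty$. The Ising model is the case $n=1$.

The main result of [1] is that every interacting fixed point satisfies $a_0\le a_*(N)$ and
$$\max\Big\{\frac19,\ \frac{3a_0(2N+4-a_0)}{(N+2)(N+16)}\Big\}\le S\le\frac{a_0(N-a_0)}{2N}.\tag{2.3}$$
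We will also use the classification for $N\le2$ [3]: the interacting fixed points are Ising, two decoupled copies of Ising, and $O(2)$. They have $(a_0,S)=(\frac13,\frac19)$, $(\frac23,\frac29)$ and $(\frac45,\frac6{25})$.

### 2.2 Free fields and bilinears

Define
$$\gamma_{ij}=\lambda_{ijkk},\qquad \Gamma_{ij}=\lambda_{iabc}\lambda_{jabc},\qquad n=\operatorname{rank}\Gamma .$$
The kernel of $\Gamma$ consists of the free fields, so $n$ is the number of interacting fields. Deleting the free fields leaves a fixed point of $n$ scalars with the same $a_0$ and $S$. In particular
$$a_0\le a_*(n).\tag{2.4}$$
We do not require the $n$ fields to form a single coupled sector.

Let $\Lambda$ be the self-adjoint operator $X_{ij}\mapsto\lambda_{ijkl}X_{kl}$ on symmetric matrices. Its eigenvalues are the one-loop anomalous dimensions of the bilinears $\phi^i\phi^j$. We write $\mu$ for the largest one. Contracting (2.1) with $\lambda$, or tracing it, gives
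$$\operatorname{tr}\Lambda=a_0,\qquad \operatorname{tr}\Lambda^2=S,\qquad \operatorname{tr}\Lambda^3=S/3,\tag{2.5}$$
$$(1-\Lambda)\gamma=2\Gamma,\qquad a_0=|\gamma|^2+2S.\tag{2.6}$$
By (2.5), an interacting fixed point has $\mu\ge1/3$.

## 3 Bounds on $\lambda_{ijkl}$ at fixed points

### 3.1 Bounds on $|\lambda|$

A large anomalous dimension forces a large norm.

**Fact 1.** *Let $\Lambda Q=\nu Q$ with $|Q|=1$, and put $t=\operatorname{tr}Q^4$. Then*
$$S\ge F(\nu):=\frac{3\nu^2(6\nu-1)^2}{(6\nu-1)^2+2}.\tag{3.1}$$
*If $\nu\ge0.95$, then also*
$$3\nu^2\le\big[S+5\nu(1-\nu)\big]\Big(1-\frac t{11}\Big).\tag{3.2}$$
*Consequently every interacting fixed point obeys*
$$S\ge G(\mu):=\max\{F(\mu),\ \mu(8\mu-5)\}.\tag{3.3}$$

The proof is in Appendix A. The function $G$ is continuous and increasing on $[\frac13,\infty)$, with $G(\frac13)=\frac19$, $G(\frac12)=\frac12$ and $G(1)=3$. So (3.3) is saturated by Ising, by $O(4)$, and by $O(n)$ as $n\to\infty$. It shows that
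$$S\le3\quad\Longrightarrow\quad \mu\le1\ \text{ and }\ 3-S\le(1-\mu)(8\mu+3)\le11(1-\mu).\tag{3.4}$$

### 3.2 Bounds on $n$ and $a_0$

Choose a basis in which $\Gamma$ is diagonal. For each of its $n$ nonzero eigenvalues $\Gamma_A$, set
$$v^A_{jkl}=\lambda_{Ajkl}/\sqrt{\Gamma_A}.$$
These are $n$ orthonormal symmetric tensors. Let $\Lambda_{12}$ be $\Lambda$ acting on the first two indices of a rank-three tensor, and similarly for the other pairs. Equation (2.1) says that
$$(\Lambda_{12}+\Lambda_{13}+\Lambda_{23})v^A=v^A,\qquad\text{and so}\qquad\langle v^A,\Lambda_{12}v^A\rangle=\tfrac13.\tag{3.5}$$
This is the known statement that each interacting field recombines with a cubic operator of anomalous dimension 1 [4, 11]. We bound the multiplicity of this eigenvalue by a Hilbert–Schmidt norm, as in the Birman–Schwinger count of bound states.

**Fact 2.** *At any fixed point,*
$$\operatorname{tr}\Gamma^2\le\frac{S(3S+1)}{12},\qquad \sum_{A=1}^n\big|\Lambda_{12}(1-\Lambda_{12})v^A\big|^2\le\frac{S(9S+11)}{27}.\tag{3.6}$$

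The proof is in Appendix B. If $\mu\le1$, then (3.5) gives
$$|\Lambda_{12}(1-\Lambda_{12})v^A|\ge(1-\mu)|\Lambda_{12}v^A|\ge\tfrac13(1-\mu),$$
and (2.6) gives $(1-\mu)|\gamma|\le2|\Gamma|$. Therefore
$$n(1-\mu)^2\le\tfrac13S(9S+11),\qquad |\gamma|^2(1-\mu)^2\le\tfrac13S(3S+1).\tag{3.7}$$
Combining this with (2.6), (3.3) and (3.4) proves our first theorem.

**Theorem 1.** *Consider an interacting fixed point with $S<3$ and any number $N$ of fields. Define $m\in[\frac13,1)$ by $G(m)=S$. Then*
$$n\le\frac{S(9S+11)}{3(1-m)^2}\le\frac{4598}{(3-S)^2},\qquad a_0\le2S+\frac{S(3S+1)}{3(1-m)^2}.\tag{3.8}$$

Both bounds in terms of $m$ are equalities for Ising. As an example, $S\le\frac12$ implies $n\le10$ and $a_0\le\frac83$, whereas (2.3) allows $a_0$ of order $N/12$.

**Corollary 1.** *For each $c<3$, the fixed points with $S\le c$, over all $N$, take only finitely many values of $S$. The smallest accumulation point of the values of $S$ is exactly 3.*

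*Proof.* By Theorem 1, after deleting free fields only finitely many $N$ occur. For each $N$, the fixed points are the critical points of the polynomial $-\frac12\operatorname{tr}\Lambda^2+\operatorname{tr}\Lambda^3$ [7], which equals $-S/6$ there. A real polynomial has finitely many critical values, by the semialgebraic Sard theorem [14]. Finally, $S_*(n)$ increases to 3. ∎

Below any height $c<3$, the two-dimensional regions (2.3) thus collapse to finitely many bounded horizontal segments, the same for all $N$.

### 3.3 The lowest fixed points

The first three segments reduce to points.

**Theorem 2.** *For any $N$, the only interacting fixed points with $S\le\frac14$ are Ising, two copies of Ising, and $O(2)$, up to free fields. Every interacting fixed point other than Ising has $a_0>\frac12$. In particular $a_0\ge\frac13$.*

*Proof.* Suppose that $S\le\frac14$ and $n\ge3$. Let $Q_\alpha$ be an orthonormal eigenbasis of $\Lambda$, with eigenvalues ordered so that $|\nu_1|\ge|\nu_2|\ge\cdots$. We have $F(\nu)\ge F(|\nu|)$, the function $F$ increases for $\nu\ge\frac16$, and $F(0.41)>0.26$. So (3.1) gives $|\nu_1|<0.41$.

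Take three of the tensors $v^A$ and set
$$\rho_\alpha=\sum_{A=1}^3\sum_k\big((Q_\alpha)_{ij}v^A_{ijk}\big)^2,\qquad\text{so that}\qquad\sum_\alpha\rho_\alpha=3 .$$
For a unit matrix $Q$, consider the map $v\mapsto Q_{ij}v_{ijk}$ on symmetric tensors. Its product with its adjoint is $\frac13(1+2Q^2)$. The three largest eigenvalues of this matrix sum to at most $\frac53$, so $\rho_\alpha\le\frac53$. Hence
$$\sum_{A=1}^3\langle v^A,\Lambda_{12}^2v^A\rangle=\sum_\alpha\rho_\alpha\nu_\alpha^2\le\tfrac53\nu_1^2+\tfrac43\nu_2^2\le\tfrac13\nu_1^2+\tfrac43S<0.39 .$$
By (3.5), $\sum_{A=1}^3\langle v^A,\Lambda_{12}(1-\Lambda_{12})v^A\rangle>0.61$. By Cauchy–Schwarz, the sum in (3.6) then exceeds $0.61^2/3>0.124$. But (3.6) bounds it by $53/432<0.123$, a contradiction.

Thus $n\le2$, and the classification recalled in Section 2.1 applies. If instead $S>\frac14$, then $a_0\ge2S>\frac12$ by (2.6). ∎

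For comparison, the lower bound on $a_0$ in [1] is below $\frac13$ for every $N\ge2$ and tends to $\frac29$.

### 3.4 Fixed points with many fields

At the other end we can also identify the fixed points. A *biconical* model [12] has two vectors $\phi_1,\phi_2$ with $n_1$ and $n_2$ components, and potential
$$\lambda_{ijkl}\phi^i\phi^j\phi^k\phi^l=3u_1(\phi_1^2)^2+3u_2(\phi_2^2)^2+6u_3\,\phi_1^2\phi_2^2.\tag{3.9}$$
The branch with $u_3<0$ is familiar from work on thermal order [13].

**Theorem 3.** *There is an absolute constant $N_0$ such that the following holds for every fixed point with $n\ge N_0$ interacting fields.*

*(a) If $S\le3$, then up to free fields and an orthogonal change of basis, the fixed point is the $O(n)$ model or a biconical model with $n_1+n_2=n$ and $u_3<0$.*

*(b) $S\ge S_*(n)$, with equality only for the $O(n)$ model.*

The proof is in Appendix C. Both alternatives in (a) occur. For $n_1=n_2=k>4$, the couplings $u_1=u_2=k/(2k^2+16)$ and $u_3=(4-k)/(2k^2+16)$ solve (2.1), and they give $S=3k^2(k^2-3k+8)/(k^2+8)^2<3$.

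**Corollary 2.** *Let $N\ge k\ge N_0$ be integers. Among fixed points of $N$ scalars with $a_0>a_*(k-1)$, the minimum of $S$ is exactly $S_*(k)$. It is attained only by $O(k)$ with $N-k$ free fields. Moreover, for any $N$,*
$$a_0\ge N_0\quad\Longrightarrow\quad S>3-\frac{42}{a_0+8},\tag{3.10}$$
*and the constant 42 cannot be lowered.*

*Proof.* By (2.4), $a_0>a_*(k-1)$ forces $n\ge k$, so Theorem 3(b) gives the first claim. For the second, use $n>a_0$ and
$$3-S_*(n)=\frac{42n+192}{(n+8)^2}<\frac{42}{n+8}.$$
The $O(n)$ models show that 42 is optimal. ∎

At large $a_0$, the resulting staircase is the best possible nondecreasing lower bound on $S$.

## 4 Anomalous dimensions

Ref. [1] expressed averages of one-loop anomalous dimensions, over all operators with $r$ fields and no gradients, in terms of invariants. In particular
$$\langle\gamma\rangle_r=\frac{r(r-1)}{N(N+1)}\,a_0,\qquad\langle\gamma^2\rangle_2=\frac{2S}{N(N+1)}.$$
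It showed that $O(N)$ maximizes $\langle\gamma\rangle_r$. Our theorems give two sharp lower bounds:

- For all $N$ and $r\ge2$, Ising with $N-1$ free fields uniquely minimizes $\langle\gamma\rangle_r$ among interacting fixed points.
- For $N\ge N_0$, the $O(N)$ model uniquely minimizes $\langle\gamma^2\rangle_2$ among fixed points with no free fields.

Under a positivity assumption, a short argument gives sharp bounds over the whole range of $a_0$.

**Fact 3.** *Suppose that no bilinear has a negative anomalous dimension at an interacting fixed point. Define the real number $z\ge1$ by $a_0=a_*(z)$. Then $S_*(z)\le S\le a_0/3$.*

The $O(n)$ models saturate the lower bound, and decoupled Ising models saturate the upper one.

*Proof.* Since $\Lambda\ge0$, we have $(\operatorname{tr}\Lambda^2)^2\le\operatorname{tr}\Lambda\,\operatorname{tr}\Lambda^3$. By (2.5) this is $S\le a_0/3$.

Put $\bar\mu=1-2S/a_0\ge\frac13$. By (2.6),
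$$\bar\mu=\frac{\langle\mathbb 1,\Lambda^2\mathbb 1\rangle}{\langle\mathbb 1,\Lambda\mathbb 1\rangle}\le\mu .$$
With $c=(1-\bar\mu)/3\le\bar\mu$, equation (2.5) gives
$$\tfrac19S(4\bar\mu-1)=\operatorname{tr}\Lambda(\Lambda-c)^2\ge\mu(\mu-c)^2\ge\bar\mu(\bar\mu-c)^2=\tfrac19\bar\mu(4\bar\mu-1)^2 .$$
Thus $S\ge\bar\mu(4\bar\mu-1)$. If $S<S_*(z)$, then $\bar\mu>(z+2)/(z+8)$, and so $\bar\mu(4\bar\mu-1)>S_*(z)$. This is a contradiction. ∎

The assumption is a real restriction: a biconical model has a bilinear with anomalous dimension $2u_3$. Theorems 1–3 do not use it.

## 5 Discussion

The unconditional bounds above are sharp at the bottom of the allowed region and at large $a_0$. In between, Theorem 1 is explicit but not optimal. We have not computed $N_0$, and our proof would give a large value. Part (a) of Theorem 3 does require $N_0>367$, because $O(366)$ together with a decoupled Ising field has $S<3$.

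We conjecture that $S\ge\min\{n/9,\,S_*(n)\}$ for every $n$, and that the lower bound of Fact 3 holds without its assumption. It would also be interesting to know whether fixed points with larger but bounded $S$ admit a classification like Theorem 3. All statements in this paper concern real solutions of the one-loop equation.

## Appendix A Proof of Fact 1

Work in a basis where $Q=\operatorname{diag}(q_i)$, so that $\sum_iq_i^2=1$. In this appendix all sums are written out.

Let $U$ be the projector onto the $i$-th axis and $B=\Lambda U$. The $iiii$ component of (2.1) is $\langle U,B\rangle=3|B|^2$, an identity also used in [2]. It is equivalent to $|B-U/6|=1/6$. Pairing $B-U/6$ with $Q$ gives
$$|6\nu-1|\,|q_i|\le1.\tag{A.1}$$
Next define
$$\Pi_{ijkl}=Q_{ij}Q_{kl}+Q_{ik}Q_{jl}+Q_{il}Q_{jk},\qquad\langle\lambda,\Pi\rangle=3\nu,\qquad|\Pi|^2=3+6t.\tag{A.2}$$
Cauchy–Schwarz gives $S\ge3\nu^2/(1+2t)$. Since $t\le\max q_i^2$, (A.1) yields (3.1).

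Now let $\nu\ge0.95$, so that $q_i^2\le1/22$ by (A.1). Contracting (2.1) with $Q\otimes Q$ gives
$$\nu-\nu^2=2\sum_{ijkl}\lambda_{ijkl}^2\,q_iq_j .$$
Introduce the weights
$$W_{ijkl}=1+\tfrac53\,(q_iq_j+q_iq_k+q_iq_l+q_jq_k+q_jq_l+q_kq_l).$$
The bracket is at least $-2\max q_i^2$, so $W>0$. By symmetry, $\sum W\lambda^2=S+5\nu(1-\nu)$. Weighted Cauchy–Schwarz applied to $\langle\lambda,\Pi\rangle$ gives
$$3\nu^2\le[S+5\nu(1-\nu)]\,R,\qquad R=\sum_{i,j}\frac{q_i^2q_j^2}{W_{iijj}}+2\sum_i\frac{q_i^4}{W_{iiii}}.\tag{A.3}$$

To estimate $R$, write
$$\frac1{W_{iijj}}=\int_0^\infty d\xi\;e^{-\xi\left[1+\frac53(q_i^2+q_j^2)\right]}\Big[\cosh\big(\tfrac{20}3\xi q_iq_j\big)-\sinh\big(\tfrac{20}3\xi q_iq_j\big)\Big].$$
The two integrals converge separately, because $\frac{10}3\max q_i^2<1$. Both define positive semidefinite matrices in $(i,j)$, as one sees from the power series of $\cosh$ and $\sinh$.

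We may therefore drop the $\sinh$ term from the double sum in $R$. The $\cosh$ term $E_{ij}$ satisfies $E_{ij}\le\frac12(E_{ii}+E_{jj})$. With $w_i=10q_i^2\le\frac5{11}$, we obtain
$$R\le\sum_iq_i^2\left[\frac1{2(1+w_i)}+\frac1{2(1-w_i/3)}+\frac{w_i}{5(1+w_i)}\right]=1-\sum_iq_i^4\,\frac{4-8w_i}{(1+w_i)(3-w_i)}.$$
The last fraction is at least $1-2w_i\ge\frac1{11}$. This proves (3.2).

For $\mu\ge0.95$, (3.2) implies $S\ge\mu(8\mu-5)$. For $\frac13\le\mu\le0.95$, we claim that $F(\mu)\ge\mu(8\mu-5)$. The claim is equivalent to
$$5(1-\mu)(6\mu-1)^2\ge2(8\mu-5),$$
which is clear for $\mu\le\frac58$. On $[\frac58,0.95]$ the left side is concave, and the inequality holds at both endpoints. This proves (3.3). ∎

## Appendix B Proof of Fact 2

Work in an eigenbasis of $\Gamma$, and let $g=\lambda_{1111}$. Let $s_k$ be the sum of the squared components of $\lambda$ in which exactly $k$ indices equal 1. Then
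$$S=\sum_ks_k,\qquad4\Gamma_{11}=\sum_kk\,s_k,\qquad s_4=g^2.$$
The $1111$ component of (2.1) reads $s_2+3s_3+6s_4=2g$. Hence
$$4\Gamma_{11}-S\le s_2+2s_3+3s_4\le2g-3g^2\le\tfrac13 .$$
So every eigenvalue of $\Gamma$ is at most $(3S+1)/12$. As $\operatorname{tr}\Gamma=S$, the first inequality in (3.6) follows.

For the second, apply $\Lambda_{12}$ to (3.5). Since $v^A$ is symmetric,
$$\Lambda_{12}(1-\Lambda_{12})v^A=2\Lambda_{12}\Lambda_{23}v^A=2Kv^A,$$
where
$$K_{ijk,abc}=\tfrac13\big(\lambda_{ijap}\lambda_{kbcp}+\lambda_{ijbp}\lambda_{kacp}+\lambda_{ijcp}\lambda_{kabp}\big).$$
By Bessel's inequality, $\sum_A|Kv^A|^2\le|K|^2$. Norms of such six-index tensors were used for isotropic theories in [3, 4].

Put $P_{ij,kl}=\lambda_{ijab}\lambda_{klab}$ and $\Delta=P_{ij,kl}P_{kj,il}$. Each of the three terms of $K$ has squared norm $\operatorname{tr}\Gamma^2$, and any two of them have inner product $\Delta$. Thus
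$$|K|^2=\tfrac13(\operatorname{tr}\Gamma^2+2\Delta).$$
Squaring (2.1) gives $S=3|P|^2+6\Delta$, and Cauchy–Schwarz gives $\Delta\le|P|^2$. Therefore $\Delta\le S/9$, and
$$4|K|^2\le\frac43\left[\frac{S(3S+1)}{12}+\frac{2S}9\right]=\frac{S(9S+11)}{27}.\qquad∎$$

## Appendix C Proof of Theorem 3

Since $S_*(n)<3$, we may assume $S\le3$ in both parts. Delete the free fields. All constants in $O(\cdot)$ are absolute, all limits are uniform over such fixed points, and $n$ is taken sufficiently large. Repeated indices are not summed.

### C.1 One bilinear dominates

Let $Q=\operatorname{diag}(q_i)$ be a unit eigenmatrix with eigenvalue $\mu$, and set
$$\theta=1-\mu,\qquad\delta=\max_i|q_i|,\qquad\tau=\sum_iq_i^3,\qquad t=\sum_iq_i^4 .$$
By (3.4) and (3.7), $\theta\ge0$ and $n\theta^2\le38$. So $\mu\to1$ as $n\to\infty$. Then (3.2) forces $t\to0$, and hence $\delta\le t^{1/4}\to0$.

With $\Pi$ as in (A.2), project $\lambda$ onto $\Pi$:
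$$\lambda=\frac{\mu}{1+2t}\,\Pi+h,\qquad|h|^2=S-\frac{3\mu^2}{1+2t}\to0 .$$
For a unit symmetric matrix $Y\perp Q$, this gives
$$|\langle Y,\Lambda Y\rangle|\le2|\operatorname{tr}QYQY|+|h|\le2\delta^2+|h|=:\eta .$$
So $\Lambda$ has operator norm at most $\eta$ on $Q^\perp$, and $\eta\to0$.

### C.2 Sign flips are symmetries

We compare two fixed points, in the spirit of Michel's uniqueness theorem [6]. Let $\lambda'$ be the image of $\lambda$ under an orthogonal matrix commuting with $Q$. Let $\Lambda'$ be its operator, and put $D=\Lambda-\Lambda'$. Then $DQ=0$, so the range of $D$ lies in $Q^\perp$.

Subtracting the two fixed point equations gives $\lambda-\lambda'=3(\lambda+\lambda')\vee(\lambda-\lambda')$. Pairing with $\lambda-\lambda'$,
$$\operatorname{tr}D^2=3\operatorname{tr}\big[D(\Lambda+\Lambda')D\big]\le6\eta\operatorname{tr}D^2 .$$
Once $\eta<\frac16$, it follows that $\lambda'=\lambda$.

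In particular, $\lambda$ is invariant under each flip $\phi^i\to-\phi^i$. It is therefore determined by the symmetric matrix $g_{ij}=\lambda_{iijj}$, and (2.1) becomes
$$g_{ij}=(g^2)_{ij}+4g_{ij}^2\quad(i\ne j),\qquad g_{ii}=3(g^2)_{ii}.\tag{C.1}$$
The matrix $g$ is the restriction of $\Lambda$ to diagonal matrices. So $gq=\mu q$, and $g$ has norm at most $\eta$ on $q^\perp$.

### C.3 The entries of $g$

Let $x^i$ be the $i$-th column of $g$. It is nonzero because no field is free. Write $x^i=\mu q_i\,q+y^i$ with $y^i\perp q$, and note that $|x^i|\le\delta+\eta$. Equation (C.1) reads
$$x^i=gx^i+f^i,\qquad f^i_k=4g_{ik}^2\ \ (k\ne i),\qquad f^i_i=\tfrac23g_{ii}=2|x^i|^2.\tag{C.2}$$
Since $|f^i|\le6|x^i|^2$, projecting onto $q^\perp$ gives $|y^i|\le12|x^i|^2$. As $|x^i|$ is small, we get $|x^i|\le2|q_i|$. Hence $q_i\neq0$ and $|y^i|=O(q_i^2)$.

Thus $(g^2)_{ij}=\mu^2q_iq_j+O(q_i^2q_j^2)$, and (C.1) yields
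$$g_{ij}=\mu^2q_iq_j\big(1+O(\delta^2)\big)\quad(i\ne j),\qquad g_{ii}=3\mu^2q_i^2\big(1+O(\delta^2)\big).\tag{C.3}$$

Now pair (C.2) with $q$. This gives $\mu\theta q_i=\langle q,f^i\rangle$. Dividing by $q_i$ and using $\sum_k|q_k|^3\le\delta$,
$$\mu\theta=2\mu^2q_i^2+4\mu^4\tau q_i+O(\delta^4).$$
So $\theta=O(\delta^2)$. We may therefore set $\mu=1$ in (C.3), and
$$\theta=2q_i^2+4\tau q_i+O(\delta^4)\qquad\text{for every }i.\tag{C.4}$$

Average (C.4) with weights $q_i^2$ and use $t\ge\tau^2$. This gives $\theta\ge6\tau^2-O(\delta^4)$. Taking instead an index with $|q_i|=\delta$ gives $\theta\ge2\delta^2-4|\tau|\delta-O(\delta^4)$. Adding the two, $2\theta\ge\frac43\delta^2-O(\delta^4)$, and so
$$\theta\ge\delta^2/2.\tag{C.5}$$

### C.4 Rotations are symmetries

Fix $i\ne j$ with $q_iq_j>0$, and define a vector $d$ by
$$d_k=g_{ik}-g_{jk}\ \ (k\ne i,j),\qquad d_i=g_{ii}-3g_{ij},\qquad d_j=3g_{ij}-g_{jj}.$$
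If $d=0$, the potential depends on $\phi^i$ and $\phi^j$ only through $(\phi^i)^2+(\phi^j)^2$. We show that this is the case.

With $e_i$ the coordinate vectors, $d=x^i-x^j-2g_{ij}(e_i-e_j)$. So (C.2) gives the exact equation
$$d_k=(gd)_k+\omega_kd_k,\qquad\omega_k=\begin{cases}2g_{ij}+4g_{ik}+4g_{jk},&k\ne i,j,\\[2pt] \frac23+2g_{ij},&k=i,j.\end{cases}\tag{C.6}$$
Suppose that $d\ne0$. Rescale it to unit length and put $\alpha=\langle q,d\rangle$. Since $(gd)_i=\mu q_i\alpha+O(\delta^2)$, the components $k=i,j$ of (C.6) give
$$d_i=3\alpha q_i+O(\delta^2),\qquad d_j=3\alpha q_j+O(\delta^2).$$
All other $\omega_k$ are $O(\delta^2)$, so the vector $(\omega_kd_k)$ has norm $O(\delta)$. Projecting (C.6) onto $q^\perp$ then gives $|d-\alpha q|=O(\delta)$. In particular $|\alpha|\to1$.

Pair (C.6) with $q$ and use (C.3):
$$\theta\alpha=\sum_k\omega_kq_kd_k=\alpha\big[2q_iq_j+4\tau(q_i+q_j)+2q_i^2+2q_j^2\big]+O(\delta^3).$$
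By (C.4), the bracket equals $2q_iq_j+2\theta+O(\delta^4)$. Hence $\theta+2q_iq_j=O(\delta^3)$, which contradicts (C.5). So $d=0$.

The potential is thus invariant under rotations among the fields with $q_i>0$, and among those with $q_i<0$. If all $q_i$ have the same sign, it is the $O(n)$ model. Otherwise it has the form (3.9), and (C.3) shows that $u_3<0$ and $0<u_1,u_2=O(\delta^2)$. This proves part (a).

### C.5 Comparison with $O(n)$

It remains to show that these biconical models have $S>S_*(n)$. Label the sectors so that $u_1\le u_2$. Since $u_3\neq0$, the fixed point equations are
$$u_1=(n_1+8)u_1^2+n_2u_3^2,\qquad u_2=(n_2+8)u_2^2+n_1u_3^2,\qquad1=(n_1+2)u_1+(n_2+2)u_2+4u_3.\tag{C.7}$$
Using the first two,
$$S=3n_1(n_1+2)u_1^2+3n_2(n_2+2)u_2^2+6n_1n_2u_3^2=3n_1u_1(1-6u_1)+3n_2u_2(1-6u_2).$$

Define
$$b=n_2u_2,\qquad b'=n_2u_3^2/u_1,\qquad M=n_1+n_2u_3^2/u_1^2 .$$
The first equation of (C.7) says that $u_1=1/(M+8)$, or equivalently $n_1u_1=1-8u_1-b'$. The second becomes
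$$(b-b')(1-b-b')=8(bu_2-b'u_1).$$
Since $S_*(M)=3(1-8u_1)(1-6u_1)$, we find
$$S=S_*(M)+3(b-b')-18(bu_2-b'u_1)=S_*(M)+\tfrac34(b-b')(1+3b+3b').\tag{C.8}$$

The third equation of (C.7) gives
$$\frac{n_2(u_1u_2-u_3^2)}{u_1}=b-b'=6u_1-2u_2-4u_3 ,$$
and the same relation holds with the sectors exchanged. The two right-hand sides sum to $4(u_1+u_2)-8u_3>0$. Hence $u_1u_2>u_3^2$, that is, $b>b'$.

Finally, $u_1\le u_2$ implies
$$n-M=\frac{n_2(u_1^2-u_3^2)}{u_1^2}\le\frac{b-b'}{u_1}.$$
For $z\ge M$ we have $0<S_*'(z)=6(7z+8)/(z+8)^3\le42u_1^2$. So, whichever of $n$ and $M$ is larger,
$$S_*(n)\le S_*(M)+42u_1(b-b').$$
For large $n$ we have $u_1<1/56$, and (C.8) gives $S>S_*(n)$. This proves part (b). ∎
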